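\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\begin{document}

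\title{The maximal deviation from equipartition for Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how precisely the eigenvectors of a sum of independent Wigner matrices share their energy among the summands. The largest deviation from equipartition is an explicit multiple of $\sqrt{(\log N)/N}$ and has Gumbel fluctuations. For identically distributed entries this holds if and only if $t^4\,\P(|x|>t)\to0$ for each summand. Without this condition equipartition fails by an amount of order one.
\end{abstract}

\maketitle

\section{Introduction}

The equipartition principle predicts that a system in equilibrium divides its energy evenly among equivalent constituents. For quantum systems whose constituents are Wigner matrices, Bao, Erd\H{o}s and Schnelli \cite{BES} proved that this happens in every eigenstate. In this paper we find the exact precision of their principle and the exact tail condition under which it is valid.

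Let $H=\sigma_1H_1+\dots+\sigma_kH_k$, where the $H_\nu$ are independent $N\times N$ Wigner matrices and $\sum_\nu\sigma_\nu^2=1$. Let $\lambda_\alpha$ and $w_\alpha$ be the eigenvalues and orthonormal eigenvectors of $H$. If the entries have moments of all orders, then \cite[Theorem 3.4]{BES} states that for all $\omega,D>0$ and large $N$,
\begin{equation}\label{old}
\max_{\alpha,\beta}\big|w_\alpha^*H_\iota w_\beta-\sigma_\iota\lambda_\alpha\delta_{\alpha\beta}\big|\le N^{-1/2+\omega}
\end{equation}
with probability at least $1-N^{-D}$. We show that, with probability tending to one,
\begin{equation}\label{new}
\max_{\alpha,\beta}\big|w_\alpha^*H_\iota w_\beta-\sigma_\iota\lambda_\alpha\delta_{\alpha\beta}\big|=(2+o(1))\sqrt{\frac{(1-\sigma_\iota^2)\log N}{bN}}\,,
\end{equation}
where $b=1$ in the real case and $b=2$ in the complex case, and that the fluctuations follow the Gumbel law. More generally, we approximate the joint distribution function of the whole array of $N^2$ deviations, with the off-diagonal ones taken in modulus, by that of a Gaussian matrix. When all moments exist, the error is small even relative to tail probabilities of size $N^{-D}$.

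High moments are not needed for \eqref{new}. For identically distributed entries we prove a dichotomy. If each entry distribution satisfies $t^4\,\P(|x|>t)\to0$, then \eqref{new} and the Gumbel law hold. Otherwise the left side of \eqref{new} does not even tend to zero in probability. Lee and Yin \cite{LY} found the same condition for the Tracy--Widom law.

The closest earlier result is due to Cipolloni, Erd\H{o}s, Henheik and Kolupaiev \cite{CEHK}. Assuming all moments, they proved that the deviation for one bulk eigenvector is asymptotically Gaussian, and they indicated an extension to finitely many bulk overlaps. This does not control the maximum, and we know of no earlier improvement of the factor $N^\omega$ in \eqref{old}. More is known when $H_\iota$ is replaced by a deterministic observable. The analogue of \eqref{old} was proved in \cite{CES}, and Henheik and Knowles \cite{HK} obtained the optimal logarithmic factor, up to a constant, for permutation invariant ensembles. For eigenvector entries, the optimal logarithmic bound is due to Benigni and Lopatto \cite{BL}, and Gumbel laws to Bao, Bucht and Schnelli \cite{BBS} and Osman \cite{Os}. These results do not apply to $H_\iota$, which is strongly correlated with the eigenvectors.

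We start from the observation of \cite{BES} that $H_\iota-\sigma_\iota H$ is uncorrelated with $H$. We replace this matrix, entry by entry, by an independent Gaussian matrix, while keeping $H$. Only two moments match. The terms of third order are nevertheless negligible, because they are odd under a change of the signs of one row and column, and such a change hardly affects expectations. To treat all eigenvectors at once, we bound each overlap from both sides by smooth functions that remain valid when eigenvalues collide. The argument uses neither Dyson Brownian motion nor \eqref{old}.

Several of our tools are adapted from earlier work. Comparison of regularized eigenvalues and eigenvectors appears in \cite{KY,LLM,BL}, and the smooth maximum is used as in \cite{CCK}. Iterating a comparison to reach small probabilities is an idea of Erd\H{o}s and Xu \cite{EX}, applied to eigenvectors in \cite{Os}. A gain from indices that occur an odd number of times is familiar from resolvent expansions; see e.g.\ \cite{SX}. Our gap estimate follows the reduction of Nguyen, Tao and Vu \cite{NTV}, and we separate the large entries as in \cite{LY}.

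Section~\ref{sec:gauss} treats Gaussian summands, and Section~\ref{sec:results} states the results. After the preliminaries in Section~\ref{sec:prelim}, the main theorem is reduced in Section~\ref{sec:main} to a proposition that is proved in Sections~\ref{sec:reg} and~\ref{sec:comp}. Section~\ref{sec:nec} shows that the tail condition is necessary.

\section{The Gaussian case}\label{sec:gauss}

Let $Z$ be a GOE ($b=1$) or GUE ($b=2$) matrix, normalized by $\E|Z_{\alpha\beta}|^2=1$ for $\alpha\ne\beta$ and $\E Z_{\alpha\alpha}^2=2/b$. Suppose that all $H_\nu$ are distributed as $Z/\sqrt N$. Then $H_\iota-\sigma_\iota H$ is independent of $H$, as noted in \cite[Section 2]{BES}. By invariance, its matrix in the eigenbasis of $H$ is distributed as $\sqrt{(1-\sigma_\iota^2)/N}\,Z$. The constants in our results therefore come from the following computation. We write $\|Y\|_\infty:=\max_{\alpha,\beta}|Y_{\alpha\beta}|$.

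\begin{lem}\label{lem:gauss}
For fixed $t\ge2/\sqrt b$,
\begin{equation}\label{tail}
\P\big(\|Z\|_\infty>t\sqrt{\log N}\big)=N^{1-bt^2/4+o(1)}.
\end{equation}
Set $d_N:=\frac12\log(8\pi\log N)$ if $b=1$ and $d_N:=\log2$ if $b=2$. Then both
\begin{equation}\label{gumbel}
\frac b2\|Z\|_\infty^2-2\log N+d_N\qquad\text{and}\qquad\frac b4\max_\alpha Z_{\alpha\alpha}^2-\log N+\frac12\log(\pi\log N)
\end{equation}
converge in distribution to the Gumbel law, whose distribution function is $\exp(-\mathrm e^{-y})$.
\end{lem}

\begin{proof}
For a standard Gaussian $g$ we have $\P(|g|>r)\sim\sqrt{2/\pi}\,r^{-1}\mathrm e^{-r^2/2}$ in the real case and $\P(|g|>r)=\mathrm e^{-r^2}$ in the complex case. Hence the expected numbers of diagonal and off-diagonal entries with modulus above $t\sqrt{\log N}$ are $N^{1-bt^2/4+o(1)}$ and $N^{2-bt^2/2+o(1)}$. At the level where the first variable in \eqref{gumbel} equals $y$, the expected number of exceedances tends to $\mathrm e^{-y}$ above the diagonal and is $O((\log N)^{-1/4})$ on it. At the level where the second variable equals $y$, the expected number on the diagonal tends to $\mathrm e^{-y}$. The claims follow by independence.
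\end{proof}

{\it Notation:} The letters $c,C$ denote positive constants independent of $N$. An event holds with \emph{very high probability} if, for every $D>0$, its probability is at least $1-N^{-D}$ for large $N$. We write $Y\prec u$ if $|Y|\le N^\omega u$ with very high probability for every $\omega>0$. The Euclidean and operator norms are denoted by $\|\cdot\|$. A \emph{position} is a pair $ij$ with $i\le j$. It stands for a matrix entry together with its conjugate.

\section{Definitions and results}\label{sec:results}

\begin{assu}\label{assu}
Fix $k\ge2$ and $C_0>0$. The $N\times N$ matrices $H_\nu=(h_{\nu,ij})$, $1\le\nu\le k$, are Hermitian, and the variables $h_{\nu,ij}$, $1\le\nu\le k$, $i\le j$, are independent and centred. For $i<j$,
\begin{equation}\label{second}
\E|h_{\nu,ij}|^2=\frac1N\,,\qquad\E h_{\nu,ij}^2=\frac{\tau_{ij}}N\,,
\end{equation}
where $\tau_{ij}\in\C$ does not depend on $\nu$, and
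\begin{equation}\label{weak4}
\P\big(|\sqrt Nh_{\nu,ij}|>t\big)\le C_0t^{-4},\qquad t>0.
\end{equation}
The diagonal entries satisfy $\E h_{\nu,ii}^2\le C_0/N$.
\end{assu}

We speak of the \emph{real case}, and set $b=1$, if all $H_\nu$ are real. We speak of the \emph{complex case}, and set $b=2$, if all $\tau_{ij}$ vanish.

Let $\sigma_\nu\ge0$ be weights, possibly depending on $N$, with $\sum_\nu\sigma_\nu^2=1$. Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $H:=\sum_\nu\sigma_\nu H_\nu$, and let $(w_\alpha)$ be any measurable choice of an orthonormal eigenbasis. Fix $\iota$ with $\sigma_\iota<1$; if $\sigma_\iota=1$, equipartition is exact. We study the Hermitian matrix $X$ of normalized deviations,
\begin{equation}\label{X}
X_{\alpha\beta}:=\sqrt{\frac N{1-\sigma_\iota^2}}\,\big(w_\alpha^*H_\iota w_\beta-\sigma_\iota\lambda_\alpha\delta_{\alpha\beta}\big).
\end{equation}

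\begin{defn}
A \emph{box} is a set of Hermitian matrices of the form
\[
\cR=\big\{Y:\ |Y_{\alpha\beta}|\le r_{\alpha\beta}\text{ for all }\alpha<\beta,\ \ -r_{\alpha-}\le Y_{\alpha\alpha}\le r_{\alpha+}\text{ for all }\alpha\big\},
\]
with arbitrary thresholds in $\R\cup\{\infty\}$.
\end{defn}

Only the moduli of the off-diagonal entries are restricted, since their phases depend on the choice of eigenvectors. Large matrix entries enter our estimates through
\[
\mathsf p_N(a):=\P\Big(\max_{\nu,i,j}|h_{\nu,ij}|>a\Big).
\]
If the variables $\sqrt Nh_{\nu,ij}$ have uniformly bounded moments of every order, as in \cite{BES}, then $\mathsf p_N(a)=O(N^{-D})$ for all fixed $a,D>0$.

\begin{thm}\label{thm:main}
Let Assumption~\ref{assu} hold.
\begin{enumerate}
\item[(i)] For every $t\ge2$ there are $a,C>0$ such that, for $N\ge N_0(t,k,C_0)$,
\[
\P\big(\|X\|_\infty>t\sqrt{\log N}\big)\le(\log N)^CN^{1-t^2/4}+\mathsf p_N(a).
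\]
\item[(ii)] Consider the real or the complex case. There is an absolute constant $c>0$, and for every $D>0$ there is $a=a(D,k)>0$, such that for $N\ge N_0(D,k,C_0)$ and every box $\cR$,
\[
\big|\P(X\notin\cR)-\P(Z\notin\cR)\big|\le N^{-c}\,\P(Z\notin\cR)+N^{-D}+\mathsf p_N(a).
\]
\end{enumerate}
\end{thm}

Part (ii) and Lemma~\ref{lem:gauss} immediately give the following corollary. It contains \eqref{new}, and it shows that the exponent in (i) is attained in the real case.

\begin{cor}\label{cor}
Let Assumption~\ref{assu} hold, in the real or the complex case. If $\mathsf p_N(a)\to0$ for every $a>0$, then both Gumbel laws in \eqref{gumbel} hold with $X$ in place of $Z$. If the variables $\sqrt Nh_{\nu,ij}$ have uniformly bounded moments of every order, then \eqref{tail} holds for $X$ as well.
\end{cor}

For identically distributed entries the tail hypothesis can be determined exactly.

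\begin{thm}\label{thm:iff}
Let Assumption~\ref{assu} hold, except possibly for \eqref{weak4}. Suppose that $\sqrt Nh_{\nu,ij}$ is distributed as $x_\nu$ for $i<j$ and as $x_\nu'$ for $i=j$. Suppose that these laws and the weights do not depend on $N$, and that all $\sigma_\nu>0$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $t^4\,\P(|x_\nu|>t)\to0$ as $t\to\infty$, for every $\nu$.
\item[(b)] $\P(\|X\|_\infty>t\sqrt{\log N})\to0$ for every $t>2$.
\item[(c)] $\max_{\alpha\in\{1,N\}}|w_\alpha^*H_\iota w_\alpha-\sigma_\iota\lambda_\alpha|\to0$ in probability.
\end{enumerate}
In the real and the complex case they are also equivalent to each of the Gumbel laws \eqref{gumbel} for $X$.
\end{thm}

\begin{rem}
The bound \eqref{old} is stated in \cite{BES} without the requirement that $\tau_{ij}$ be independent of $\nu$. For two summands with positive weights, this requirement is equivalent to the cancellation $\mathcal D^{(0,1)}_{ji}G=0$ used in \cite[Section 9]{BES}. We do not treat summands with different $\E h_{\nu,ij}^2$, such as a mixture of real and complex ones. We have not optimized the exponent $c$.
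\end{rem}

\section{Preliminaries}\label{sec:prelim}

Let $\delta\in(0,1/100)$ be an absolute constant, to be chosen in the proof of Lemma~\ref{lem:comp}, and set
\[
\eps:=N^{-\delta},\qquad\eta:=N^{-1+12\delta},\qquad\ell:=N^{-1-20\delta}.
\]
Let $\F=\R$ in the real case and $\F=\C$ otherwise.

\subsection{Admissible pairs}
We work with a class of pairs of matrices that is stable under the operations of the comparison argument.

\begin{defn}\label{def:class}
For an integer $n\ge0$, let $\cC_n$ be the class of pairs $(H,V)$ of random Hermitian matrices over $\F$ with the following properties. The vectors $(h_{ij},v_{ij})$, $i\le j$, are independent. There is a deterministic set $\cL$ of at most $N^{5\delta}+n$ \emph{exceptional} positions such that:
\begin{enumerate}
\item[(i)] On $\cL$, the entry $h_{ij}$ is deterministic and $|v_{ij}|\le1$. The Hermitian matrix $A$ that agrees with $H$ on $\cL$ and vanishes elsewhere satisfies $\max_i\sum_j|A_{ij}|\le\frac12+n\eps$.
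\item[(ii)] Outside $\cL$, the entries $h=h_{ij}$ and $v=v_{ij}$ satisfy $|h|,|v|\le\eps$. If $i<j$, the expectations of
\[
h,\quad v,\quad hv,\quad h\bar v,\quad|h|^2-\tfrac1N,\quad|v|^2-\tfrac1N,\quad h^2-\tfrac{\tau_{ij}}N,\quad v^2-\tfrac{\tau_{ij}}N,\quad|h|^4,\quad|v|^4
\]
have modulus at most $N^{-2+4\delta}$. If $i=j$, the expectations of $v$, $h^2$ and $v^2$ have modulus at most $N^{-1+4\delta}$.
\end{enumerate}
\end{defn}

Clearly $\cC_n\subset\cC_{n+1}$. Changing the sign of $(h_{ij},v_{ij})$ at a position outside $\cL$ preserves $\cC_n$. Freezing such a position at a deterministic value with $|h_{ij}|,|v_{ij}|\le\eps$ gives a pair in $\cC_{n+1}$.

The number $n$ is always fixed, $N$ is large, and all estimates are uniform over $\cC_n$. We write $S$ for the set of indices that occur in $\cL$, so that $|S|\le3N^{5\delta}$.

\subsection{Delocalization and small gaps}
We call a Hermitian matrix \emph{flat} if its resolvent $G$ satisfies $\im G_{ii}(E+\ii\eta)\le30$ for all $i$ and all $E\in\R$. By the spectral theorem, a flat matrix of size at most $N$ satisfies
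\begin{equation}\label{flat}
\max_{\alpha,i}|w_\alpha(i)|^2\le30\eta,\qquad\sup_E\#\{\alpha:|\lambda_\alpha-E|\le\eta\}\le60N\eta.
\end{equation}
Let $H^{(i)}$ be $H$ with row and column $i$ removed. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:flat}
Let $(H,V)\in\cC_n$. With very high probability, $H$ and all $H^{(i)}$ with $i\notin S$ are flat.
\end{lem}

\begin{lem}\label{lem:gap}
Let $(H,V)\in\cC_n$ and fix an integer $K\ge1$. Uniformly in $\alpha\le N-K$,
\[
\P(\lambda_{\alpha+K}-\lambda_\alpha\le6\ell)\le C_KN^{12\delta-20\delta\lceil K/2\rceil}.
\]
\end{lem}

\begin{proof}
For $i\notin S$, let $\mu_\gamma$ and $u_\gamma$ be the ordered eigenvalues and the eigenvectors of $H^{(i)}$, and let $\mathbf x:=(\sqrt Nh_{li})_{l\ne i}$. Define
\[
Y:=(u_\gamma^*\mathbf x)_{\alpha\le\gamma<\alpha+K}\in\C^K=\R^{2K},\qquad\mathcal A_i:=\{\|Y\|\le\varrho\},\qquad\varrho:=9\sqrt KN^{-20\delta}.
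\]
Let $w'$ be $w_\alpha$ without its $i$-th coordinate. Then $(H^{(i)}-\lambda_\alpha)w'=-N^{-1/2}w_\alpha(i)\mathbf x$, and hence
\[
|w_\alpha(i)|\,|u_\gamma^*\mathbf x|\le\sqrt N\,|\mu_\gamma-\lambda_\alpha|.
\]
Suppose that $\lambda_{\alpha+K}-\lambda_\alpha\le6\ell$ and that $H$ is flat. By interlacing, $\mathcal A_i$ occurs for every $i\notin S$ with $|w_\alpha(i)|^2\ge1/(2N)$. These indices carry mass at least $\frac12-30\eta|S|\ge\frac14$, so there are at least $1/(120\eta)$ of them. By Markov's inequality and Lemma~\ref{lem:flat}, it suffices to prove that
\begin{equation}\label{smallball}
\P(\mathcal A_i\mid H^{(i)})\le C_K\varrho^m,\qquad m:=\lceil K/2\rceil,
\end{equation}
whenever $H^{(i)}$ is flat.

Condition on such an $H^{(i)}$. The coordinates of $\mathbf x$ are independent, with variance $1+o(1)$ and third absolute moment at most $N^{3\delta}$. Thus the $2K\times2K$ covariance matrix of $Y$ has trace $K+o(1)$ and norm at most $1+o(1)$. It therefore has at least $2K/3-o(1)$, and hence at least $m$, eigenvalues that are $\ge1/4$. Let $Y'\in\R^m$ be the projection of $Y$ onto $m$ such eigendirections. Write $Y'=\sum_lY_l'$, where $Y_l'$ is the contribution of the $l$-th coordinate of $\mathbf x$. By \eqref{flat}, $\sum_l\E\|Y'_l\|^3\le C_K\sqrt\eta\,N^{3\delta}=o(\varrho)$. Applying $\cos u\le1-u^2/2+|u|^3/6$ to the symmetrizations of the variables $t\cdot Y_l'$ gives
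\[
|\E\mathrm e^{\ii t\cdot Y'}|^2\le\exp\Big(-\Var(t\cdot Y')+C\|t\|^3\sum_l\E\|Y_l'\|^3\Big)\le\mathrm e^{-\|t\|^2/8},\qquad\|t\|\le1/\varrho.
\]
Now \eqref{smallball} follows from Esseen's inequality \cite[Lemma 7.17]{TV},
\[
\P(\|Y'\|\le\varrho)\le C_m\varrho^m\int_{\|t\|\le1/\varrho}|\E\mathrm e^{\ii t\cdot Y'}|\,\dd t.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Following \cite{BES}, we use the auxiliary matrix
\begin{equation}\label{V}
V:=\frac{H_\iota-\sigma_\iota H}{\sqrt{1-\sigma_\iota^2}}=\sum_\nu\rho_\nu H_\nu,\qquad\rho_\nu:=\frac{\delta_{\nu\iota}-\sigma_\iota\sigma_\nu}{\sqrt{1-\sigma_\iota^2}}\,.
\end{equation}
The vectors $(\sigma_\nu)$ and $(\rho_\nu)$ are orthonormal, and \eqref{X} becomes
\begin{equation}\label{XV}
X_{\alpha\beta}=\sqrt N\,w_\alpha^*Vw_\beta.
\end{equation}
For a general pair $(H,V)$ we take \eqref{XV} as the definition of $X$.

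\begin{pro}\label{pro}
For pairs $(H,V)\in\cC_0$, both assertions of Theorem~\ref{thm:main} hold without the term $\mathsf p_N(a)$, uniformly over $\cC_0$ and over the choice of the eigenbasis.
\end{pro}

We prove the proposition in Section~\ref{sec:comp}. The theorem follows from it by conditioning on the large entries.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $D\ge1$; for part (i) take $D=t^2$. Set $m_{ij}:=\max_\nu|h_{\nu,ij}|$, so that $|h_{ij}|,|v_{ij}|\le km_{ij}$. Let $\cL$ be the set of positions with $m_{ij}>\eps/k$. For $i<j$, integrating \eqref{weak4} gives
\begin{equation}\label{trunc}
\E m_{ij}^r\one(ij\in\cL)\le CN^{-2+(4-r)\delta}\quad(r=0,1,2),\qquad\E m_{ij}^4\one(ij\notin\cL)\le CN^{-2}\log N.
\end{equation}
On the diagonal,
\begin{equation}\label{truncd}
\E m_{ii}^2\le C/N,\qquad\E m_{ii}^r\one(ii\in\cL)\le CN^{-1+(2-r)\delta}\quad(r=0,1).
\end{equation}

A sum of independent indicators with mean $\mu$ is at least $r$ with probability at most $\mu^r/r!$. The mean of $|\cL|$ is $O(N^{4\delta})$, and the mean number of positions of $\cL$ in a given row is at most $N^{-1/2}$. Set $K_0:=\lceil2D\rceil+4$ and $a:=1/(2kK_0)$. Let $\Omega_0$ be the event that $|\cL|\le N^{5\delta}$, that each row contains at most $K_0$ positions of $\cL$, and that $m_{ij}\le a$ on $\cL$. Then
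\[
\P(\Omega_0^c)\le N^{-D}+\mathsf p_N(a).
\]

Condition on $\cL$ and on all $h_{\nu,ij}$ with $ij\in\cL$. These data determine whether $\Omega_0$ occurs. We claim that on $\Omega_0$ the conditional law of $(H,V)$ belongs to $\cC_0$. Property (i) of Definition~\ref{def:class} holds by the choice of $a$. The other positions remain independent, each conditioned on $m_{ij}\le\eps/k$. Before conditioning, the first eight off-diagonal expectations in property (ii) vanish, by \eqref{second} and the orthonormality of $(\sigma_\nu)$ and $(\rho_\nu)$. After conditioning, all ten are $O(N^{-2+3\delta})$ by \eqref{trunc}. The diagonal conditions follow from \eqref{truncd}.

We apply Proposition~\ref{pro} to the conditional law and average. Since $D$ is arbitrary, this proves the theorem.
\end{proof}

\section{Regularized overlaps}\label{sec:reg}

We label the constraints of a box by $e=(\alpha,\beta)$ with $\alpha<\beta$, and by $e=(\alpha,\pm)$. For the latter, \emph{diagonal} labels we put $\beta:=\alpha$. Set $\xi_e(Y):=|Y_{\alpha\beta}|$ and $\xi_e(Y):=\pm Y_{\alpha\alpha}$, respectively. Then
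\[
\cR=\{Y:\xi_e(Y)\le r_e\text{ for all }e\}.
\]
All estimates below are uniform in the thresholds $r_e$.

\subsection{Smooth upper and lower bounds}
Fix smooth functions $\kappa,\phi:\R\to[0,1]$ such that $\kappa=0$ on $(-\infty,0]$, $\kappa=1$ on $[1,\infty)$, $\phi=1$ on $[-1,1]$, and $\phi=0$ outside $(-2,2)$. For any Hermitian $H$ define
\[
n_E:=\Tr\kappa\Big(\frac{E-H}\ell\Big),\qquad\tilde\lambda_\alpha:=\int_\R\big[\kappa(\alpha-n_E)-\one(E<0)\big]\,\dd E.
\]
We have $n_E\le\alpha-1$ for $E\le\lambda_\alpha$, and $n_E\ge\alpha$ for $E\ge\lambda_\alpha+\ell$. Hence $\tilde\lambda_\alpha$ is a smooth function of $H$ with $\lambda_\alpha\le\tilde\lambda_\alpha\le\lambda_\alpha+\ell$. Set
\[
P_\alpha:=\phi\Big(\frac{H-\tilde\lambda_\alpha}\ell\Big)=:\sum_\gamma p_\alpha(\gamma)w_\gamma w_\gamma^*,\qquad\theta_\alpha:=\kappa\Big(2-\Tr\phi\Big(\frac{H-\tilde\lambda_\alpha}{2\ell}\Big)\Big).
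\]
Then $p_\alpha(\alpha)=1$, and $p_\alpha(\gamma)=0$ if $|\lambda_\gamma-\lambda_\alpha|\ge3\ell$. If all other eigenvalues are at distance at least $5\ell$ from $\lambda_\alpha$, then $\theta_\alpha=1$. If $\theta_\alpha>0$, then no other eigenvalue lies within $2\ell$ of $\tilde\lambda_\alpha$, so that $P_\alpha=w_\alpha w_\alpha^*$.

For Hermitian $V$ and $\alpha<\beta$ define
\begin{align*}
Q_{\alpha\alpha}&:=N\Tr\big[(P_\alpha V)^2\big]=\sum_{\gamma,\gamma'}p_\alpha(\gamma)p_\alpha(\gamma')|X_{\gamma\gamma'}|^2,\\
Q_{\alpha\beta}&:=N\Tr\big[P_\alpha VP_\beta V\big]-\frac N2\Tr\big[(P_\alpha P_\beta V)^2\big]\\
&\phantom{:}=\frac12\sum_{\gamma,\gamma'}\Big[1-\big(1-p_\alpha(\gamma)p_\beta(\gamma')\big)\big(1-p_\beta(\gamma)p_\alpha(\gamma')\big)\Big]|X_{\gamma\gamma'}|^2.
\end{align*}
The subtracted term keeps the weights in $Q_{\alpha\beta}$ at most $1/2$, even when $\lambda_\alpha$ and $\lambda_\beta$ are close. This will preserve the exact Gaussian decay rate. For all $\alpha\le\beta$ we have $Q_{\alpha\beta}\ge|X_{\alpha\beta}|^2$, with equality if $\theta_\alpha\theta_\beta>0$.

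For a label $e$ put $T_e:=(Q_{\alpha\beta}+\eps^2)^{1/2}$ and $\theta_e:=\theta_\alpha\theta_\beta$. Let $L_e:=T_e$ if $\alpha<\beta$, and $L_e:=\pm\sqrt N\Tr[P_\alpha V]$ if $e=(\alpha,\pm)$. Define
\[
\xi_e^+:=\theta_eL_e+(1-\theta_e)T_e,\qquad\xi_e^-:=\theta_eL_e-(1-\theta_e)T_e.
\]
We always have $|\xi_e(X)|\le T_e$. If $\theta_e>0$, then $\xi_e(X)\le L_e\le\min\{\xi_e(X)+\eps,T_e\}$. Therefore
\begin{equation}\label{sandwich}
\xi_e^--\eps\le\xi_e(X)\le\xi_e^+,\qquad\xi_e^\pm\le T_e,\qquad|\xi_e^\pm-\xi_e(X)|\le\eps\ \text{ if }\theta_e=1.
\end{equation}
Finally, set
\[
M^\pm(H,V):=\max_e\max\{\xi_e^\pm-r_e,\ T_e-\log N\},
\]
where the term $\xi_e^\pm-r_e$ is omitted if $r_e=\infty$. Let $M^\circ:=\max_eT_e-\log N$ be the function obtained when all thresholds are infinite. By \eqref{sandwich}, for every choice of the eigenbasis,
\begin{equation}\label{incl}
\{X\notin\cR\}\subset\{M^+>0\},\qquad\{M^->\eps\}\subset\{X\notin\cR\}\cup\{M^\circ>0\}.
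\end{equation}

\subsection{Derivative bounds}
Let $M$ be $M^+$ or $M^-$. It is the maximum of at most $4N^2$ smooth functions $\zeta_j$ of $(H,V)$. For $|s|\le1$ define
\[
\Lambda:=\frac{\log(4N^2)}\eps,\qquad\tilde M:=\frac1\Lambda\log\sum_j\mathrm e^{\Lambda\zeta_j},\qquad F_s(H,V):=\kappa\Big(\frac{\tilde M-s}\eps\Big).
\]
The function $F_s$ is smooth, and it is invariant under simultaneous unitary conjugation of $H$ and $V$. Since $M\le\tilde M\le M+\eps$,
\begin{equation}\label{F}
\one(M>s+\eps)\le F_s\le\one(M>s-\eps).
\end{equation}
Derivatives are taken with respect to the real and imaginary parts of the entries of $H$ and $V$. By a \emph{$V$-derivative} we mean a partial derivative of order at most six that involves at least one entry of $V$.

\begin{lem}\label{lem:der}
There is an absolute constant $C_1$ such that every $V$-derivative satisfies $|\partial F_s|\le N^{C_1}$ everywhere, and
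\[
|\partial F_s(H,V)|\le N^{-1/2+C_1\delta}\,\one(M>s-\eps)\qquad\text{if $H$ is flat.}
\]
\end{lem}

\begin{proof}
All constants in this proof are absolute. The derivatives of $F_s$ vanish unless $s<\tilde M<s+\eps$. We may thus assume that $s-\eps<M<2$. In particular,
\begin{equation}\label{apriori}
\|X\|_\infty\le\max_eT_e\le\log N+2.
\end{equation}
Let $H$ be flat. After differentiating, we write all matrices in the eigenbasis of $H$. In this basis let $\|\cdot\|_1$ be the sum, and $\|\cdot\|_\infty$ the maximum, of the moduli of the entries. The norm $\|\cdot\|_1$ is submultiplicative. Each coordinate direction is a Hermitian matrix $\Delta$ that has, in the standard basis, at most two nonzero entries, each of modulus one. By \eqref{flat},
\begin{equation}\label{twoinputs}
\|\Delta\|_\infty\le60\eta,\qquad U:=\sup_E\sum_\gamma\frac\ell{\ell+|\lambda_\gamma-E|}\le CN\eta\log N.
\end{equation}

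Fix $f\in C_c^\infty(\R)$ and put $B:=(H-E)/\ell$. The Helffer--Sj\"ostrand formula gives
\[
f(B)=\frac1\pi\int_\C\bar\partial\tilde f(z)\,(B-z)^{-1}\,\dd^2z,
\]
where $\tilde f$ is a compactly supported extension of $f$ with $|\bar\partial\tilde f(z)|\le C_f|\im z|^7$. On its support we have $\|(B-z)^{-1}\|_1\le C_fU/|\im z|$. A derivative of order $r$ of $(B-z)^{-1}$ is a sum of $r!$ alternating products of $r+1$ resolvents and $r$ factors $-\Delta/\ell$. Hence, uniformly in $E$,
\begin{equation}\label{fder}
\|\partial^rf(B)\|_1\le C_f(\eta/\ell)^rU^{r+1}\le N^{C\delta},\qquad0\le r\le6.
\end{equation}

The first derivative of $n_E$ is $-\ell^{-1}\Tr[\kappa'(-B)\Delta]$, and $\kappa'$ has compact support. So the derivatives of $n_E$ of orders one to six are at most $N^{C\delta}$. The derivatives of $\kappa(\alpha-n_E)$ vanish for $E\notin[\lambda_\alpha,\lambda_\alpha+\ell]$. Thus the derivatives of $\tilde\lambda_\alpha/\ell$ of orders one to six are at most $N^{C\delta}$. The chain rule and \eqref{fder}, applied to the cutoff functions and their derivatives, now give
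\[
\|\partial^rP_\alpha\|_1+|\partial^r\theta_\alpha|\le N^{C\delta},\qquad0\le r\le6.
\]

A derivative of $Q_{\alpha\beta}$ is a bounded linear combination of terms $\Tr[PYP'Y']$. Here $P,P'$ are derivatives of $P_\alpha$, $P_\beta$ or $P_\alpha P_\beta$, and each of $Y,Y'$ is $\sqrt NV$ or some $\sqrt N\Delta$. Such a term is at most $\|P\|_1\|P'\|_1\|Y\|_\infty\|Y'\|_\infty$ in modulus. By \eqref{apriori} and \eqref{twoinputs} this is at most $N^{C\delta}$. For a $V$-derivative it is at most $N^{-1/2+C\delta}$, because a factor $\sqrt N\Delta$ is present. The same two bounds hold for $\sqrt N\Tr[P_\alpha V]$. Since $T_e\ge\eps$ and $\theta_e$ does not depend on $V$, they hold for the derivatives of all $\zeta_j$.

The moduli of the partial derivatives of order $r$ of $\tilde M$ with respect to the $\zeta_j$ sum to at most $C_r\Lambda^{r-1}$. Indeed, the first derivatives $\pi_j$ form a probability vector, and $\partial\pi_j/\partial\zeta_l=\Lambda\pi_j(\delta_{jl}-\pi_l)$. In the chain rule for a $V$-derivative of $F_s$, every term contains a $V$-derivative of some $\zeta_j$. This proves the bound for flat $H$. For arbitrary $H$ we use $\|\Delta\|_\infty\le2$ and $U\le N$ instead of \eqref{twoinputs}.
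\end{proof}

\subsection{An independent Gaussian observable}
Let $W$ be a Hermitian matrix over $\F$ with independent centred Gaussian entries, independent of everything else. For $i<j$ let $\E|W_{ij}|^2=1/N$ and $\E W_{ij}^2=\tau_{ij}/N$. Let the diagonal variance be $2/N$ in the real case and $1/N$ otherwise. In the real and the complex case put
\[
\Pi:=\P(Z\notin\cR),\qquad\Sigma:=\sum_e\P(\xi_e(Z)>r_e).
\]
Each of the independent entries of $Z$ carries at most two labels, so
\begin{equation}\label{PiSigma}
\Pi\ge1-\mathrm e^{-\Sigma/2}.
\end{equation}

\begin{lem}\label{lem:W}
Fix $n$ and $B,D>0$. Let $(H,V)\in\cC_n$, $|s|\le B\eps$ and $M\in\{M^+,M^-\}$.
\begin{enumerate}
\item[(i)] If all $r_e=t\sqrt{\log N}$ with fixed $t\ge2$, then $\P(M(H,W)>s)\le(\log N)^CN^{1-t^2/4}$.
\item[(ii)] In the real or the complex case, if $\Sigma\le3\log N$, then
\[
\big|\P(M(H,W)>s)-\Pi\big|\le N^{-\delta/2}\,\Pi+N^{-D}.
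\]
\end{enumerate}
\end{lem}

\begin{proof}
All quantities are evaluated at $(H,W)$. By Lemma~\ref{lem:gap} there is $K=K(D)$ such that
\[
\Omega:=\{\lambda_{\alpha+K}-\lambda_\alpha>6\ell\text{ for all }\alpha\}
\]
has probability at least $1-N^{-D-1}$. The same lemma with $K=1$ gives
\begin{equation}\label{theta}
\P(\theta_e<1)\le CN^{-8\delta}.
\end{equation}

We begin with (ii). Since $M$ does not depend on the eigenbasis, we may choose the basis in $\F^N$ as a function of $H$. By invariance, we may then take $Z=(\sqrt Nw_\alpha^*Ww_\beta)$, which is independent of $H$. On $\Omega$, the set $J_e:=\{\gamma:p_\alpha(\gamma)+p_\beta(\gamma)>0\}$ has at most $2K$ elements. Given $H$, the sum $\sum_{\gamma,\gamma'\in J_e}|Z_{\gamma\gamma'}|^2$ is then $2/b$ times a chi-square variable with at most $4K^2$ degrees of freedom. This sum bounds $Q_{\alpha\alpha}$ for a diagonal label and $2Q_{\alpha\beta}$ otherwise. Set $\varsigma_e:=2/b$ for diagonal labels and $\varsigma_e:=1/b$ otherwise. It follows that on $\Omega$,
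\begin{equation}\label{chi}
\P(T_e>r\mid H)\le C(1+r_+)^C\exp\Big(-\frac{r_+^2}{2\varsigma_e}\Big),\qquad r\in\R,
\end{equation}
where $r_+:=\max\{r,0\}$. The density of $\xi_e(Z)$ at $r$ is also bounded by the right side of \eqref{chi}. On the other hand,
\begin{equation}\label{lower}
\P(\xi_e(Z)>r)\ge\frac c{1+r_+}\exp\Big(-\frac{r_+^2}{2\varsigma_e}\Big).
\end{equation}

By \eqref{sandwich}, the events $\{M>s\}$ and $\{Z\notin\cR\}$ coincide outside the union over $e$ of
\[
\{T_e>\log N-1\},\qquad\{|\xi_e(Z)-r_e|\le(B+1)\eps\},\qquad\{\theta_e<1,\ T_e>r_e-B\eps\}.
\]
We intersect these three events with $\Omega$. By \eqref{chi}, the first has probability at most $\mathrm e^{-c(\log N)^2}$. If $r_e>\log N$, it contains the other two. If $r_e\le\log N$, then \eqref{theta}--\eqref{lower} bound the probabilities of the other two by
\[
(\log N)^C(\eps+N^{-8\delta})\,\P(\xi_e(Z)>r_e).
\]
Here we used that $\theta_e$ is a function of $H$. Summing over $e$ gives (ii), since $\Sigma\le C\,\Pi\log N$ by \eqref{PiSigma}.

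For (i), take $D=t^2$. As a real Gaussian vector, $W$ has covariance at most twice that of a GUE matrix with variance $1/N$. Hence, given $H$ and on $\Omega$, the sum $\sum_{\gamma,\gamma'\in J_e}N|w_\gamma^*Ww_{\gamma'}|^2$ is a combination of at most $4K^2$ squares of independent standard real Gaussians, with coefficients in $[0,2]$. So \eqref{chi} holds with $b=1$. The event $M>s$ forces $T_e>t\sqrt{\log N}-B\eps$ for some $e$. Its probability is therefore at most $(\log N)^C(N^{2-t^2/2}+N^{1-t^2/4})+N^{-D}$, which proves (i).
\end{proof}

\section{Proof of Proposition~\ref{pro}}\label{sec:comp}

Fix a box and $M\in\{M^+,M^-\}$, and define
\[
q_n(s):=\sup_{(H,V)\in\cC_n}\P\big(M(H,V)>s\big).
\]

\begin{lem}\label{lem:comp}
If $\delta$ is a sufficiently small absolute constant, then for fixed $n$ and $D$, all $(H,V)\in\cC_n$ and all $|s|\le1$,
\[
\big|\E F_s(H,V)-\E F_s(H,W)\big|\le N^{-1/4}q_{n+2}(s-\eps)+N^{-D}.
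\]
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:flat} and~\ref{lem:der}, for every pair in $\cC_{n+2}$ and every $V$-derivative,
\begin{equation}\label{Xi}
\E|\partial F_s|\le\Xi:=N^{-1/2+C_1\delta}q_{n+2}(s-\eps)+N^{-D-1}.
\end{equation}
With very high probability, $W$ equals the matrix $W'$ with entries $W_{ij}\one(|W_{ij}|\le\eps)$. We replace the entries of $V$ by those of $W'$, one position at a time. All intermediate pairs belong to $\cC_n$.

Consider the step at position $ij$. View $y=(h,v)$ as a real vector, and let $f(y)$ be the expectation of $F_s$ with this position frozen at $y$. The step changes the expectation by
\[
\mathcal E_{ij}:=\E f(h_{ij},v_{ij})-\E f(h_{ij},W'_{ij}).
\]
By \eqref{Xi}, the $V$-derivatives of $f$ are bounded by $\Xi$ at all points used below.

If $ij\in\cL$, then $|\mathcal E_{ij}|\le C\Xi$ by the mean value theorem in $v$. If $ii\notin\cL$, then
\[
f(h,v)-f(h,0)=v\,\partial_vf(0)+O(\Xi\|y\|^2),
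\]
so $|\mathcal E_{ii}|\le CN^{-1+4\delta}\Xi$. These two kinds of positions contribute at most $CN^{5\delta}\Xi$ in total.

Now let $i<j$ and $ij\notin\cL$. We write $f(h,v)-f(h,0)=\int_0^1v\cdot\nabla_vf(h,tv)\,\dd t$ and expand $\nabla_vf$ at zero. This gives
\[
f(h,v)-f(h,0)=\sum_{1\le|\mathbf m|\le3}\frac{\partial^{\mathbf m}f(0)}{\mathbf m!}\,y^{\mathbf m}+O(\Xi\|y\|^4),
\]
where the sum runs only over multi-indices that involve $v$. The first and second moments of $(h_{ij},v_{ij})$ and $(h_{ij},W'_{ij})$ agree up to $O(N^{-2+4\delta})$. Their fourth absolute moments are $O(N^{-2+4\delta})$, and hence their third absolute moments are $O(N^{-3/2+3\delta})$. Therefore
\begin{equation}\label{step}
|\mathcal E_{ij}|\le CN^{-2+4\delta}\,\Xi+CN^{-3/2+3\delta}\max_{|\mathbf m|=3}|\partial^{\mathbf m}f(0)|,
\end{equation}
with the same restriction on $\mathbf m$. We claim that for these $\mathbf m$,
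\begin{equation}\label{flip}
|\partial^{\mathbf m}f(0)|\le CN^{-1/2+3\delta}\,\Xi\qquad\text{if }i\notin S.
\end{equation}

Let $g:=\partial^{\mathbf m}F_s$, and let $(H^0,V^0)\in\cC_{n+1}$ be the current pair with position $ij$ frozen at zero. Thus $\partial^{\mathbf m}f(0)=\E g(H^0,V^0)$. Let $O$ be the diagonal matrix with $O_{ii}=-1$ and all other diagonal entries equal to $1$. Conjugation by $O$ leaves $F_s$ invariant and reverses the sign of the coordinates at position $ij$. As $|\mathbf m|$ is odd, it reverses the sign of $g$. Consequently,
\begin{equation}\label{odd}
2\,\partial^{\mathbf m}f(0)=\E g(H^0,V^0)-\E g(OH^0O,OV^0O).
\end{equation}
The two pairs in \eqref{odd} differ only by the signs at the positions joining $i$ to some $l\ne i,j$. None of these is exceptional, because $i\notin S$. We change these signs one at a time, which keeps us in $\cC_{n+1}$.

In one such step, let $\psi(y)$ be the expectation of $g$ with the position concerned frozen at $y$. The frozen pair lies in $\cC_{n+2}$. The derivatives of $g$ of order at most three are $V$-derivatives of $F_s$, so those of $\psi$ are bounded by $\Xi$. The even terms of the Taylor expansion cancel, and
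\[
\psi(y)-\psi(-y)=2\,y\cdot\nabla\psi(0)+O(\Xi\|y\|^3).
\]
At the random value of $y$, the expectation of this difference is $O\big((N^{-2+4\delta}+N^{-3/2+3\delta})\Xi\big)$. Summing over $l$ proves \eqref{flip}.

At most $3N^{1+5\delta}$ positions have $i\in S$, and for them we bound the maximum in \eqref{step} by $\Xi$. Altogether, $\sum_{i\le j}|\mathcal E_{ij}|\le CN^{6\delta}\Xi$. The lemma follows if $(C_1+7)\delta\le1/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro}]
Let $D\ge1$, put $j_0:=\lceil4D\rceil$, and define
\[
q_*:=\sup_{(H,V)\in\cC_{2j_0}}\P\big(M(H,W)>-2j_0\eps\big).
\]
For $1\le j\le j_0$, apply Lemma~\ref{lem:comp} with $n=2j$ and $s=-(2j-1)\eps$. By \eqref{F},
\[
q_{2j}\big(-2(j-1)\eps\big)\le q_*+N^{-1/4}q_{2j+2}(-2j\eps)+N^{-D}.
\]
We iterate this inequality and bound the last probability by one. The result is
\begin{equation}\label{upper}
q_0(0)\le q_2(0)\le(1+2N^{-1/4})\,q_*+3N^{-D}.
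\end{equation}
Part (i) follows from \eqref{incl}, Lemma~\ref{lem:W}(i), and \eqref{upper} with $M=M^+$ and $D=t^2$.

For part (ii), suppose first that $\Sigma\le3\log N$. By \eqref{upper} and Lemma~\ref{lem:W}(ii), for both choices of $M$,
\begin{equation}\label{upper2}
q_2(0)\le(1+2N^{-\delta/2})\,\Pi+5N^{-D}.
\end{equation}
With $M=M^+$, this and \eqref{incl} give the upper bound on $\P(X\notin\cR)$. For the box with all thresholds infinite we have $\Pi=0$, so \eqref{upper2} also gives $\P(M^\circ(H,V)>0)\le5N^{-D}$.

For the lower bound take $M=M^-$. By \eqref{F} and Lemma~\ref{lem:comp} with $n=0$ and $s=2\eps$,
\[
\P\big(M^-(H,V)>\eps\big)\ge\P\big(M^-(H,W)>3\eps\big)-N^{-1/4}q_2(0)-N^{-D}.
\]
We insert Lemma~\ref{lem:W}(ii) and \eqref{upper2}, and use the second inclusion in \eqref{incl}. Together with the upper bound this yields
\begin{equation}\label{both}
\big|\P(X\notin\cR)-\Pi\big|\le2N^{-\delta/2}\,\Pi+CN^{-D}.
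\end{equation}

If $\Sigma>3\log N$, we set thresholds equal to $\infty$, one at a time, until $\Sigma\in[2\log N,3\log N]$. This produces a box $\cR'\supset\cR$. By \eqref{PiSigma} and \eqref{both}, both $\P(Z\notin\cR')$ and $\P(X\notin\cR')$ are at least $1-CN^{-\delta/2}$. The same is then true for $\cR$. Since $D$ is arbitrary, part (ii) holds in all cases with $c=\delta/3$.
\end{proof}

\section{Necessity of the tail condition}\label{sec:nec}

We use Seginer's theorem \cite{Se}: for a real matrix with independent, identically distributed, centred entries, the expected operator norm is at most an absolute constant times the sum of the expected largest Euclidean norms of a row and of a column.

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
If (a) holds, then so does \eqref{weak4}. Since $\E(x_\nu')^2<\infty$, we also have
\[
\mathsf p_N(a)\le\sum_\nu\Big[N^2\,\P\big(|x_\nu|>a\sqrt N\big)+N\,\P\big(|x'_\nu|>a\sqrt N\big)\Big]\to0
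\]
for every $a>0$. Thus (b) follows from Theorem~\ref{thm:main}(i), and the Gumbel laws follow from Corollary~\ref{cor}. Each of these statements implies (c). It remains to show that (c) fails if (a) fails.

Let $T(t):=\sum_\nu\P(|x_\nu|>t)$ and $\Psi(t):=t^4T(t)$, and assume that $\limsup_{t\to\infty}\Psi(t)>0$. There is a sequence $t_n\to\infty$ with
\begin{equation}\label{record}
\Psi(t_n)\ge c,\qquad\sup_{0<t\le t_n}\Psi(t)\le C\,\Psi(t_n).
\end{equation}
If $\Psi$ is bounded, take a sequence realizing the upper limit. Otherwise take $t_n\le n$ with $\Psi(t_n)\ge\frac12\sup_{0<t\le n}\Psi(t)$. Fix $\vartheta\in(0,1/4)$. The constants below do not depend on $\vartheta$, provided $n$ is large. Set
\[
N:=\big\lceil(\vartheta/T(t_n))^{1/2}\big\rceil,\qquad m:=\Psi(t_n)^{1/4}\ge c.
\]
Then $N\to\infty$, $N^2T(t_n)\to\vartheta$, and $t_n/\sqrt N=(1+o(1))\vartheta^{-1/4}m$.

Let $H_\nu^<$ be $H_\nu$ with all off-diagonal entries of modulus larger than $t_n/\sqrt N$ set to zero. We claim that
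\begin{equation}\label{norm}
\E\|H_\nu^<\|\le Cm.
\end{equation}
Let $\zeta:=m^{-1}x_\nu\one(|x_\nu|\le t_n)$. By \eqref{record}, $\P(|\zeta|>u)\le Cu^{-4}$ for all $u>0$. Also $|\E\zeta|\le1/(mt_n)\le CN^{-1/2}$. Let $Y$ be an $N\times N$ matrix of independent copies of $\zeta$, and put $\chi_{ij}:=|Y_{ij}|^2\one(|Y_{ij}|\le\sqrt N)$. Then
\[
\E\sum_{i,j}\big(|Y_{ij}|^2-\chi_{ij}\big)\le CN,\qquad\E\chi_{ij}\le C,\qquad\E\chi_{ij}^2\le C\log N,\qquad\E\chi_{ij}^4\le CN^2.
\]
Hence $\sum_i\E|\sum_j(\chi_{ij}-\E\chi_{ij})|^4\le CN^4$, and so $\E\max_i\sum_j|Y_{ij}|^2\le CN$. The same holds for columns. Seginer's theorem, applied to the real and imaginary parts, gives $\E\|Y-\E Y\|\le C\sqrt N$. By Jensen's inequality, this bound also holds for the strictly upper triangular part of $Y-\E Y$. The corresponding part of $\E Y$ has norm at most $N|\E\zeta|\le C\sqrt N$. Finally, $\E\max_i|h_{\nu,ii}|\le\sqrt{C_0}\le Cm$. This proves \eqref{norm}.

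Choose a constant $L$ such that $\P(\max_\nu\|H_\nu^<\|>Lm)\le1/4$. For $i<j$, let $\mathcal A_{\nu ij}$ be the event that:
\begin{itemize}
\item $|h_{\nu,ij}|>t_n/\sqrt N$;
\item no other entry above the diagonal, in any of the $k$ matrices, has modulus above this level;
\item all $k$ matrices have norm at most $2Lm$ once $h_{\nu,ij}$ and $h_{\nu,ji}$ are set to zero.
\end{itemize}
The last two conditions are independent of the first. They hold together with probability at least $1-\vartheta-\frac14\ge\frac12$, since setting one position to zero at most doubles the norm. The events $\mathcal A_{\nu ij}$ are disjoint, so their union has probability at least $\frac12\binom N2T(t_n)\ge\vartheta/5$.

On $\mathcal A_{\nu ij}$, let $B$ be the matrix that contains only the entries $h_{\nu,ij}$ and $h_{\nu,ji}$. With $V$ from \eqref{V},
\[
\|B\|\ge\tfrac12\vartheta^{-1/4}m,\qquad\|H-\sigma_\nu B\|\le Cm,\qquad\big\|V-\tfrac{\rho_\nu}{\sigma_\nu}H\big\|\le Cm.
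\]
All $\rho_\nu$ are nonzero, because all weights lie in $(0,1)$. Choose $\alpha\in\{1,N\}$ with $|\lambda_\alpha|=\|H\|$. Then
\[
|w_\alpha^*Vw_\alpha|\ge\frac{|\rho_\nu|}{\sigma_\nu}\|H\|-Cm\ge(c\,\vartheta^{-1/4}-C)\,m\ge1
\]
if $\vartheta$ is small enough. Along our sequence of $N$, the maximum in (c) is therefore at least $\sqrt{1-\sigma_\iota^2}$ with probability at least $\vartheta/5$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:flat}}\label{app}

We adapt the Schur complement method for sparse matrices \cite{EKYY,HKM}. The exceptional rows are treated as one block.

For martingale differences $d_l$ with values in a Hilbert space and $p\ge2$, the Burkholder--Rosenthal inequality \cite[Theorem 4.1]{Pi} states that
\[
\E\Big\|\sum_ld_l\Big\|^p\le C_p\,\E\max_l\|d_l\|^p+C_p\,\E\Big(\sum_l\E_{l-1}\|d_l\|^2\Big)^{p/2}.
\]
Suppose that the number of terms and their norms are at most $N^C$, and let $u\ge N^{-C}$ be deterministic. Then Markov's inequality gives
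\begin{equation}\label{BR}
\max_l\|d_l\|\prec u,\quad\sum_l\E_{l-1}\|d_l\|^2\prec u^2\qquad\Longrightarrow\qquad\Big\|\sum_ld_l\Big\|\prec u.
\end{equation}
For matrices we apply \eqref{BR} with the Hilbert--Schmidt norm.

\begin{lem}\label{lem:lde}
Let $R$ be the resolvent of a deterministic Hermitian matrix of size at most $N$ at a point with $\im z\ge\eta$, and suppose that $\|R\|_\infty\le3$. Let $y_l\in\C^d$, $1\le d\le3N^{5\delta}$, be random vectors. Suppose that all their coordinates are independent, centred and bounded by $2\eps$, with variance $1/N$ and fourth moment $O(N^{-2+4\delta})$. Then, for every $j$,
\[
\Big\|\sum_lR_{jl}y_l^*\Big\|+\Big\|\sum_ly_lR_{lj}\Big\|+\Big\|\sum_{m,l}R_{ml}\,y_my_l^*-\frac{\Tr R}N\,I_d\Big\|\prec\eps.
\]
\end{lem}

\begin{proof}
By the identity $RR^*=R^*R=\im R/\im z$, each row and column of $R$ has squared norm at most $3/\eta$. We use \eqref{BR} repeatedly. First, $\|y_l\|\prec\eps$, since $\E\|y_l\|^2=d/N\le\eps^2$. The two linear sums have terms $\prec\eps$ and total variance at most $3d/(N\eta)\le\eps^2$, so they are $\prec\eps$. The same holds for $\zeta_m:=\sum_{l<m}R_{ml}y_l^*$.

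The whole array $(\zeta_m)_m$ is a sum over $l$ of independent centred arrays. These have norm $\prec\eta^{-1/2}$ and total variance at most $3d/\eta$. Hence $\sum_m\|\zeta_m\|^2\prec d/\eta$.

The part $l<m$ of the double sum is the martingale $\sum_my_m\zeta_m$. Its differences are $\prec\eps^2$, and its conditional variance is
\[
\frac dN\sum_m\|\zeta_m\|^2\prec\frac{d^2}{N\eta}\le9\eps^2.
\]
So this part is $\prec\eps$. The part $l>m$ is the adjoint of the same expression for $R^*$. Finally, $\sum_lR_{ll}(y_ly_l^*-I_d/N)$ has terms $\prec\eps^2$ and total variance $O(d^2N^{-1+4\delta})$, which is at most $\eps^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
We treat $H$ and set $J:=\{1,\dots,N\}\setminus S$. The proof for $H^{(i)}$ is identical, with $i$ removed from $J$.

{\it Step 1: normalization.} Define $\hat H$ by $\hat h_{ij}:=(h_{ij}-\E h_{ij})/\sqrt{N\Var h_{ij}}$ at off-diagonal positions outside $\cL$, and by $\hat h_{ij}:=h_{ij}$ elsewhere. At the modified positions,
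\[
h_{ij}-\hat h_{ij}=\E h_{ij}+c_{ij}\hat h_{ij},
\]
with deterministic $c_{ij}=O(N^{-1+4\delta})$. The matrix of these means has norm at most $N^{-1+4\delta}$. For the centred part we use the matrix Bernstein inequality \cite{Tr}. It states that if $Y_l$ are independent centred Hermitian $N\times N$ matrices with $\|Y_l\|\le u$ and $\|\sum_l\E Y_l^2\|\le u^2$, then $\P(\|\sum_lY_l\|>xu)\le2N\exp(-x^2/(2+2x/3))$. It applies with $u=CN^{-1+4\delta}$. Hence $\|H-\hat H\|\le\eta$ with very high probability.

On this event, the resolvents $G$ and $\hat G$ at $E+\ii\eta$ satisfy $\|Ge_i\|\le2\|\hat Ge_i\|$, by the resolvent identity. Thus $\im G_{ii}\le4\im\hat G_{ii}$. Since $\|H\|\le N$, energies $|E|>N^2$ are trivial. It therefore suffices to show that, with very high probability,
\begin{equation}\label{goal}
\max_i|\hat G_{ii}(E+\ii\eta)|\le7\qquad\text{for all }|E|\le N^2.
\end{equation}

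{\it Step 2: the block $J$.} Let $R(z)$ be the resolvent of $\hat H_{JJ}$, and let $R^{(j)}(z)$ be the resolvent after removing $j\in J$. Put $\mathsf m:=N^{-1}\Tr R$. Let $\Gamma(z)$ be the largest modulus of an entry of $R$ or of any $R^{(j)}$. We use the standard identities
\begin{gather*}
\frac1{R_{jj}}=\hat h_{jj}-z-\sum_{m,l}\hat h_{jm}R^{(j)}_{ml}\hat h_{lj},\qquad R^{(j)}_{ml}=R_{ml}-\frac{R_{mj}R_{jl}}{R_{jj}},\\
R_{jl}=-R_{jj}\sum_m\hat h_{jm}R^{(j)}_{ml},\qquad R_{lj}=-R_{jj}\sum_mR^{(j)}_{lm}\hat h_{mj},
\end{gather*}
where $m,l\in J\setminus\{j\}$. Consider the domain $|E|\le N^2$, $\eta\le\im z\le1$, where $E$ is the real part of $z$. At each point of a polynomially fine grid in this domain, apply Lemma~\ref{lem:lde} with $d=1$, conditionally on $R^{(j)}$ and on the event $\|R^{(j)}\|_\infty\le3$. All sums involved have polynomial Lipschitz constants in $z$. Hence, with very high probability, at every $z$ in the domain with $\Gamma(z)\le2$ we have
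\begin{equation}\label{sc}
|R_{jl}|+|R_{lj}|=o(1)|R_{jj}|,\qquad R^{(j)}_{ml}=R_{ml}+o(1),\qquad(z+\mathsf m)R_{jj}=-1+o(1),
\end{equation}
uniformly in $z$ and in the indices. The last relation gives $|z+\mathsf m|\ge1/3$, so all $R_{jj}$ agree up to $o(1)$. Since $|J|/N\to1$, it follows that
\[
\Gamma=|\mathsf m|+o(1),\qquad\mathsf m(z+\mathsf m)=-1+o(1).
\]

Suppose that $\Gamma(z)\in[\frac54,\frac32]$. Then $z+\mathsf m+1/\mathsf m=o(1)$. The imaginary part of this relation is
\[
\im z+(1-|\mathsf m|^{-2})\im\mathsf m=o(1).
\]
Both terms are nonnegative, so $\im\mathsf m=o(1)$. The real part then gives $\Gamma+1/\Gamma=|E|+o(1)$. For a given $E$, this cannot hold both with $\Gamma=\frac54$ and with $\Gamma=\frac32$. Since $\Gamma(E+\ii)\le1$ and $\Gamma$ is continuous, we conclude that $\Gamma<\frac32$ on the whole domain. By \eqref{sc}, we also have $|z+\mathsf m|\ge\frac23-o(1)$ there.

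{\it Step 3: the exceptional block.} If $S$ is empty, \eqref{goal} is proved. Otherwise, let $y_l:=(\hat h_{il})_{i\in S}$ for $l\in J$. These vectors contain no exceptional entries and are independent of $R$. Schur's formula gives, for $j\in J$,
\[
\hat G_{SS}=\Big(\hat H_{SS}-z-\sum_{m,l}R_{ml}\,y_my_l^*\Big)^{-1},\qquad\hat G_{jj}=R_{jj}+\Big(\sum_lR_{jl}y_l^*\Big)\hat G_{SS}\Big(\sum_ly_lR_{lj}\Big).
\]
The diagonal part of $\hat H_{SS}-A_{SS}$ has norm at most $\eps$. Its off-diagonal part is $\prec\eps$ by \eqref{BR}, since $|S|^2/N\le\eps^2$. By Lemma~\ref{lem:lde} and the same grid argument, with very high probability
\[
\big\|(\hat G_{SS})^{-1}-(A_{SS}-z-\mathsf m)\big\|=o(1)
\]
on the whole domain. Since $\|A\|\le\frac12+o(1)$ and $|z+\mathsf m|\ge\frac23-o(1)$, we get $\|\hat G_{SS}\|\le7$. Lemma~\ref{lem:lde} then gives $|\hat G_{jj}|\le\frac32+o(1)$ for $j\in J$. This proves \eqref{goal}.
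\end{proof}

\end{document}
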